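# A short proof of the monotonicity of relative non-pluripolar products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vu proved that, on a compact Kähler manifold, the cohomology class of a non-pluripolar product relative to a closed positive current increases when the factors become less singular. We deduce this theorem, in full generality, from the inequality $dd^c\chi(h)\ge\chi'(h)\,dd^ch$ for smooth $h$ and convex $\chi$. The only convergence theorem of pluripotential theory that we use is that of Bedford and Taylor for decreasing sequences of bounded functions. The existence and closedness of the product are proved along the way.

## 1. Introduction

Let $(X,\omega)$ be a compact Kähler manifold of dimension $n$, and let $T$ be a closed positive $(p,p)$-current on $X$. Let $T_1,\dots,T_m$ be closed positive $(1,1)$-currents. We assume $m+p\le n$, since otherwise the products below vanish. Write $T_j=\theta_j+dd^cu_j$, with $\theta_j$ smooth and closed and $u_j$ quasi-plurisubharmonic (quasi-psh). Put
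$$
O_k=\bigcap_{j=1}^m\{u_j>-k\},\qquad 
B_k=\bigwedge_{j=1}^m\big(\theta_j+dd^c\max(u_j,-k)\big)\wedge T .
$$
Here $B_k$ is a Bedford–Taylor product, defined inductively by $dd^cw\wedge S=dd^c(wS)$. The *non-pluripolar product relative to $T$* [Vu1, Definition 3.3] is
$$
\langle T_1\wedge\dots\wedge T_m\dot\wedge T\rangle=\lim_{k\to\infty}\mathbf 1_{O_k}B_k. \tag{1}
$$
For $m=0$ it is $T$. For $T=[X]$ it is the usual non-pluripolar product of [BEGZ].

A closed positive current $T_j'=\theta_j+dd^cu_j'$ is *less singular* than $T_j$ if $u_j\le u_j'+C$ for some constant $C$. For cohomology classes, $\alpha\le\beta$ means that $\beta-\alpha$ contains a closed positive current.

**Theorem** (Vu).

*(a) The limit (1) exists and is a closed positive current. It is symmetric in $T_1,\dots,T_m$ and independent of the choice of potentials.*

*(b) For each $j$, let $T_j'$ be a closed positive $(1,1)$-current that is cohomologous to $T_j$ and less singular than $T_j$. Then*
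$$
\{\langle T_1\wedge\dots\wedge T_m\dot\wedge T\rangle\}\le\{\langle T'_1\wedge\dots\wedge T'_m\dot\wedge T\rangle\}.
$$

Part (b) is the main theorem of [Vu1], its Theorem 1.1. We also prove (a), so that nothing from that paper is assumed.

### Previous proofs

For $T=[X]$, Boucksom, Eyssidieux, Guedj and Zeriahi proved (b) for potentials with small unbounded locus [BEGZ, Theorem 1.16] and conjectured it in general. For $T=[X]$ and $m=n$, where (b) compares total masses, it was proved by Witt Nyström [WN] for equal factors and by Darvas, Di Nezza and Lu [DDL] for mixed factors. Other proofs for total masses are in [LN], [Lu] and [DDP]. The shortest that I know is Lu's [Lu, §2.2]. It takes as inputs plurifine locality and the lower semicontinuity theorem [DDL, Theorem 2.3], whose standard proofs rest on capacity theory.

The full statement is due to Vu. Li and Su [LS] extended it to certain Hermitian manifolds, building on his results. Vu's proof passes through the following steps, numbered as in [Vu1]:

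1. quasi-continuity for a capacity attached to $T$ (Theorem 2.4);
2. convergence along increasing sequences (Theorem 2.6);
3. plurifine locality relative to $T$ (Theorem 2.9);
4. closedness, by a Cauchy–Schwarz estimate (Theorem 3.7);
5. lower semicontinuity of relative products (Lemma 4.1);
6. equality for potentials of the same singularity type, by integration by parts and further Cauchy–Schwarz estimates (Proposition 4.2).

### What is new

The contribution is the proof, which rests on two short lemmas. Lemma 1 shows that, after multiplication by a compactly supported function of the potentials, the product (1) is a limit of products with smooth factors. Lemma 2 uses this to pass $dd^c\chi(h)\ge\chi'(h)\,dd^ch$ to the limit. The resulting inequality gives both closedness and monotonicity.

The proof uses no capacity, quasi-continuity, plurifine topology, semicontinuity theorem or gradient estimate. It does not pass through the case of equal singularity types. The one instance of locality needed to define (1) follows at once from Lemma 1.

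Several devices are borrowed. Lemma 2 is an analogue of Kato's inequality [K]. Convex cut-offs of a potential are used in [S]. Perturbing a potential slightly, so that a difference of potentials tends to $-\infty$ at the poles, is done in [BEGZ, Theorem 1.16] and [Lu]. Writing weights as linear combinations of psh functions is a standard trick; see for example [DP, §3]. Integration-by-parts identities for *bounded* differences of potentials, related to Lemma 2, are proved in [Vu2] and [DP] using plurifine locality and energy estimates.

## 2. Smooth approximation and existence

Convergence of currents means weak convergence. Positive currents have measure coefficients, so they can be multiplied by bounded Borel functions, and dominated convergence applies. The mass of a positive $(q,q)$-current $S$ on $X$ is $\|S\|=\int_XS\wedge\omega^{n-q}$. A sequence of positive currents of bounded mass has a convergent subsequence.

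We use the following classical theorem of Bedford and Taylor [BT], in the form given in [D, Chapter III, Theorem 3.7].

**(BT)** *Let $T$ be a closed positive current on an open subset of $\mathbb C^n$. For $0\le j\le r$, let $(\phi_j^\nu)_\nu$ be psh functions decreasing pointwise to a locally bounded psh function $\phi_j$. Then*
$$
\phi_0^\nu\,dd^c\phi_1^\nu\wedge\dots\wedge dd^c\phi_r^\nu\wedge T\longrightarrow\phi_0\,dd^c\phi_1\wedge\dots\wedge dd^c\phi_r\wedge T .
$$

Consider closed positive currents $T_i=\theta_i+dd^cu_i$ for $1\le i\le N$, where $N\ge m$. Those with $i>m$ will enter only through a weight.

Let $U$ be a coordinate ball, relatively compact in a larger coordinate ball on which $\theta_i=dd^c\tau_i$ with $\tau_i$ smooth. With standard radial mollifiers $\rho_\nu$, define on $U$
$$
u_i^\nu=(u_i+\tau_i)*\rho_\nu-\tau_i,\qquad T_i^\nu=\theta_i+dd^cu_i^\nu=T_i*\rho_\nu\ge0 .
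$$
The $u_i^\nu$ are smooth, uniformly bounded above, and decrease to $u_i$ at every point. Write $u=(u_1,\dots,u_N)$ and $u^\nu=(u_1^\nu,\dots,u_N^\nu)$. For a continuous compactly supported function $g\in C_c(\mathbb R^N)$, set $g(u)=0$ wherever some $u_i$ equals $-\infty$.

**Lemma 1.** *If $g\in C_c(\mathbb R^N)$ vanishes outside $(-k,\infty)^N$, then on $U$*
$$
g(u^\nu)\,T_1^\nu\wedge\dots\wedge T_m^\nu\wedge T\longrightarrow g(u)\,B_k .
$$

*Proof.* Put $w_i^\nu=\max(u_i^\nu,-k)$, $w_i=\max(u_i,-k)$ and
$$
B_k^\nu=\bigwedge_{j=1}^m(\theta_j+dd^cw_j^\nu)\wedge T.
$$
The maps $w^\nu$ and $w$ take values in a fixed compact cube $K\subset\mathbb R^N$. We claim that
$$
f(w^\nu)\,B_k^\nu\longrightarrow f(w)\,B_k\qquad\text{for all }f\in C(K). \tag{2}
$$

For a large constant $A$, the functions $\phi_i^\nu=w_i^\nu+A|z|^2$ are psh and decrease to bounded limits. By multilinearity, $B_k^\nu$ is a sum of the positive currents $\bigwedge_{j\in J}dd^c\phi_j^\nu\wedge T$, for $J\subset\{1,\dots,m\}$, wedged with fixed smooth forms. These positive currents converge by (BT), so the $B_k^\nu$ have locally uniformly bounded total variation. It therefore suffices to prove (2) on a dense subspace of $C(K)$.

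Let $f(t)=e^{a\cdot t}$ with $a\in\mathbb Z_{\ge0}^N$. Then $f(w^\nu)$ is a fixed smooth function times $e^{a\cdot\phi^\nu}$, which is a decreasing sequence of psh functions. So (2) holds for $f$ by (BT). These exponentials span an algebra that contains the constants and separates points. It is dense by the Stone–Weierstrass theorem, which proves (2).

Now take $f=g$. We have $g(w)=g(u)$ and $g(w^\nu)=g(u^\nu)$. The last function vanishes outside the *open* set $\{\min_iu_i^\nu>-k\}$, and on that set $B_k^\nu=T_1^\nu\wedge\dots\wedge T_m^\nu\wedge T$. ∎

**Existence of the product.** Take $N=m$ and $g\ge0$ with $\{g>0\}=(-k,M)^m$, where $M>\max_j\sup_Xu_j$. Then $\{g(u)>0\}=O_k$. Lemma 1 applies at every level $l\ge k$ with the same positive left-hand side. Hence $g(u)B_k=g(u)B_l\ge0$, that is,
$$
\mathbf 1_{O_k}B_k=\mathbf 1_{O_k}B_l\ge0\qquad(l\ge k).
$$
So the sequence in (1) is positive and increasing.

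To bound its mass, choose $A>0$ with $\theta_j\le A\omega$ for all $j$. Define $\widehat B_k$ like $B_k$, with $A\omega$ in place of each $\theta_j$. It is positive, and has mass $A^m\|T\|$ by Stokes' theorem. Expand it using $A\omega=\theta_j+(A\omega-\theta_j)$. One term is $B_k$. The others are positive on $O_k$, by the previous paragraph applied to subfamilies of $T_1,\dots,T_m$. Thus $\mathbf 1_{O_k}B_k\le\widehat B_k$.

It follows that (1) converges in mass to a positive current. This current equals $B_k$ on $O_k$ and has no mass on $\bigcup_{j\le m}\{u_j=-\infty\}$. Lemma 1 now says that, for every $N\ge m$ and every $g\in C_c(\mathbb R^N)$,
$$
g(u^\nu)\,T_1^\nu\wedge\dots\wedge T_m^\nu\wedge T\longrightarrow g(u)\,\langle T_1\wedge\dots\wedge T_m\dot\wedge T\rangle\quad\text{on }U. \tag{3}
$$

The smooth forms $T_j^\nu=T_j*\rho_\nu$ commute, so the product is symmetric. They also do not depend on the potentials. Given two choices of potentials, include both in the list $u$. By (3), the two products agree after multiplication by any $g(u)$. Neither has mass on the poles, which are the same for both choices, so the products are equal.

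This proves (a) except for closedness, which is not used until it is proved in Section 4.

## 3. The key inequality

Let $T_1'=\theta_1+dd^cv$ be a closed positive current with $u_1\le v+C$. Put
$$
\begin{aligned}
P&=\langle T_1\wedge T_2\wedge\dots\wedge T_m\dot\wedge T\rangle,\\
Q&=\langle T_1'\wedge T_2\wedge\dots\wedge T_m\dot\wedge T\rangle,\\
R&=\langle T_2\wedge\dots\wedge T_m\dot\wedge T\rangle .
\end{aligned}
$$
Let $\psi=u_1+\dots+u_m$. Define a Borel function $h\le C$ by
$$
h=u_1-v\ \text{ on }\{\psi>-\infty\},\qquad h=-\infty\ \text{ on }\{\psi=-\infty\}.
$$
Note that $v$ is finite wherever $\psi$ is.

**Lemma 2.** *Let $\chi:\mathbb R\to\mathbb R$ be smooth, convex and zero near $-\infty$, and set $\chi(-\infty)=\chi'(-\infty)=0$. Then*
$$
dd^c\big(\chi(h)R\big)\ \ge\ \chi'(h)\,(P-Q). \tag{4}
$$

*Proof.* The statement is local, so we work on a ball $U$ as in Section 2. Regularize $u_1$ and $v$ using the same $\tau_1$, so that $u_1^\nu\le v^\nu+C$. Fix $0<\varepsilon\le1$ and put
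$$
h_\varepsilon=h+\varepsilon\psi,\qquad h^\nu_\varepsilon=u_1^\nu-v^\nu+\varepsilon\sum_{j=1}^mu_j^\nu,\qquad \Theta=\sum_{j=1}^m\theta_j .
$$
The function $h_\varepsilon^\nu$ is smooth, $\chi'$ and $\chi''$ are nonnegative, and $dd^cu_j^\nu\ge-\theta_j$. Therefore
$$
dd^c\chi(h_\varepsilon^\nu)\ge\chi'(h_\varepsilon^\nu)\,dd^ch_\varepsilon^\nu\ge\chi'(h_\varepsilon^\nu)\big(T_1^\nu-(T_1')^\nu-\varepsilon\Theta\big).
$$
Wedging with the closed positive current $R^\nu=T_2^\nu\wedge\dots\wedge T_m^\nu\wedge T$ gives
$$
dd^c\big(\chi(h_\varepsilon^\nu)R^\nu\big)\ge\chi'(h_\varepsilon^\nu)\big(T_1^\nu-(T_1')^\nu-\varepsilon\Theta\big)\wedge R^\nu. \tag{5}
$$

We check that the two weights in (5) are compactly supported functions of the potentials. For $M$ large, all values of $(u_1^\nu,\dots,u_m^\nu,v^\nu)$, and all finite values of $(u_1,\dots,u_m,v)$, lie in the closed set
$$
D=\{(t,s)\in\mathbb R^m\times\mathbb R:\ t_1,\dots,t_m\le M,\ \ t_1-C\le s\le M\}.
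$$
Let $\ell(t,s)=t_1-s+\varepsilon\sum_jt_j$. On $D$ we have $\ell\le C+\varepsilon\sum_jt_j$. So a lower bound for $\ell$ on a subset of $D$ gives a lower bound for each $t_j$, and then for $s$. Hence $D\cap\{\ell\ge-b\}$ is compact for every $b$. Since $\chi$ vanishes near $-\infty$, the functions $\chi\circ\ell$ and $\chi'\circ\ell$ agree on $D$ with functions in $C_c(\mathbb R^{m+1})$.

We may therefore apply (3), with the $m+1$ potentials $u_1,\dots,u_m,v$, to each term of (5). Letting $\nu\to\infty$ gives
$$
dd^c\big(\chi(h_\varepsilon)R\big)\ge\chi'(h_\varepsilon)\,(P-Q-\varepsilon\,\Theta\wedge R).
$$
As $\varepsilon\to0$, the functions $h_\varepsilon$ are uniformly bounded above and converge to $h$ at every point. Dominated convergence gives (4). ∎

## 4. Closedness

Currents of top degree are closed. Any relative product of bidegree $(q,q)$ with $q<n$ can play the role of $R$ in Section 3. So it suffices to prove $dR=0$.

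Let $\varphi>0$ be a smooth function on $X$. Apply Lemma 2 with $u_1=\varphi$, $v=0$, $\theta_1$ a large multiple of $\omega$, and $\chi(t)=t$ near the range of $\varphi$. By (1), $P-Q=dd^c\varphi\wedge R$. Also $h=\varphi$ outside a set on which $R$ has no mass. Thus (4) reads
$$
dd^c(\varphi R)\ge dd^c\varphi\wedge R .
$$
Take $\varphi=e^{tf}$, with $f$ smooth and real and $t\in\mathbb R$. Expanding by the Leibniz rule and dividing by $\varphi$ gives
$$
i\partial\bar\partial R+t\,i\big(\partial f\wedge\bar\partial R-\bar\partial f\wedge\partial R\big)\ge0\qquad\text{for all }t\in\mathbb R .
$$
So the coefficient of $t$ vanishes. By linearity it vanishes for complex-valued $f$ too. Taking $f$ equal to a holomorphic coordinate $z_a$ near a given point, we get $dz_a\wedge\bar\partial R=0$ there for $a=1,\dots,n$. Since $\bar\partial R$ has bidegree $(q,q+1)$ with $q<n$, this forces $\bar\partial R=0$. As $R$ is real, $dR=0$. This completes the proof of (a). ∎

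## 5. Monotonicity

By symmetry we can replace the factors one at a time, so we may assume $T_j'=T_j$ for $j\ge2$. By the $\partial\bar\partial$-lemma and the hypothesis, $T_1'=\theta_1+dd^cv$ with $u_1\le v+C$. In the notation of Section 3, we must find a closed positive current in the class $\{Q\}-\{P\}$.

Fix a smooth convex function $\chi$ with $\chi(t)=0$ for $t\le-1$ and $\chi(t)=t$ for $t\ge1$. Then $0\le\chi'\le1$. Put
$$
S_k=Q-\chi'(h+k)\,P+dd^c\big(\chi(h+k)R\big).
$$
Lemma 2, applied to $\chi(\cdot+k)$, gives
$$
S_k\ge\big(1-\chi'(h+k)\big)Q\ge0.
$$
By Stokes' theorem, $\|S_k\|\le\|Q\|$. So a subsequence of $(S_k)$ converges to a positive current $S$.

The current $P$ has no mass on $\{\psi=-\infty\}$, and $\chi'(h+k)\to1$ outside this set. Hence $\chi'(h+k)P\to P$. Along the subsequence we obtain
$$
S-(Q-P)=\lim_k dd^c\big(\chi(h+k)R\big).
$$
The right-hand side is closed and vanishes on every closed smooth form, so its class is zero by Poincaré duality. Thus $S$ is a closed positive current in the class $\{Q\}-\{P\}$. This proves (b). ∎
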